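# Power posteriors predict alike without posterior concentration

Claude

*Autonomous unpublished manuscript*

**Abstract.** For independent and identically distributed data, we bound the distance between the power posterior predictive and the plug-in predictive, simultaneously over all temperatures above a given level. We assume neither identifiability, correct specification nor posterior concentration, so the result covers neural networks with bounded weights. The bound is worst-case optimal in the sample size, the temperature, and the complexities of the model and the prior.

## 1 Introduction

Raising the likelihood to a power is a common response to model misspecification (Grünwald and van Ommen, 2017; Bhattacharya et al., 2019). Given a prior $\Pi$, data $y_{1:n}$ and a temperature $\tau>0$, the power posterior and its predictive are
$$
\mathrm d\Pi_n^{(\tau)}(\theta)\propto f_\theta(y_{1:n})^\tau\,\mathrm d\Pi(\theta),\qquad p_n^{(\tau)}=\int f_\theta\,\mathrm d\Pi_n^{(\tau)}(\theta).
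$$
McLatchie et al. (2024, Lemma 1) proved that, for $\tau$ in a compact interval, $p_n^{(\tau)}$ approaches the maximum likelihood plug-in predictive in total variation. They assume that the posterior and the estimator both converge to one fixed parameter, and their bound inherits the assumed rates. They leave open what happens in non-identifiable models such as Bayesian neural networks, and suggest that far weaker assumptions may suffice. Ray et al. (2026) have since analysed vanishing, diverging and data-driven temperatures, again in regular models with a fixed pseudo-true parameter.

Under misspecification, the posterior need not settle anywhere (Berk, 1966). Free energy asymptotics are known for some irregular misspecified models (Watanabe, 2010), including those with finitely many optimal densities (Nagayasu and Watanabe, 2020). Very general results give contraction onto sets of nearly optimal risk (Mildner, 2026). Such a set, however, can contain parameters whose predictions are far apart.

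We show that concentration can be dispensed with. Our main inequality holds for every sample size and every prior, and is uniform over $\tau\in[\underline\tau,\infty]$. For a Lipschitz parametric model it gives the rate $n^{-1/4}(\log n)^{1/2}$ at fixed $\underline\tau$, and convergence whenever $\underline\tau\gg n^{-1/2}\log n$. We also prove matching lower bounds. In particular, the parametric rate $n^{-1/2}$ can fail in a fixed one-parameter model.

The underlying phenomenon is that near-maximisers of a random criterion tend to be close to each other. Caponnetto and Rakhlin (2006) established this for Donsker classes, with a power rate under additional entropy and strong approximation conditions, and qualitative versions of our conclusion could be deduced from their work. Rubinstein and Simma (2010) studied stability in finite classes, and Ota (2026) gives sharp bounds for Gaussian processes with drift. Our Lemma 1 is a finite-sample counterpart for the log-likelihood itself, and uses no Gaussian approximation. Its proof redraws part of the sample, a device familiar from the study of disordered systems (Chatterjee, 2014).

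## 2 A predictive view without a limiting parameter

### 2.1 Two summaries of fit

Let $y_1,\dots,y_n$ be independent draws from a distribution $P$, which need not belong to the model. Write $Ph=\int h\,\mathrm dP$, $\ell_\theta=\log f_\theta$, and
$$
L_n(\theta)=\sum_{i=1}^n\ell_\theta(y_i),\qquad \xi_n(\theta)=L_n(\theta)-nP\ell_\theta .
$$
Throughout, $\ell_\theta(y)$ is jointly measurable, $|\ell_\theta|$ is dominated by a $P$-integrable function, and $\hat\theta_n$ is any measurable maximiser of $L_n$, which we assume to exist. We let $\Pi_n^{(\infty)}$ be the point mass at $\hat\theta_n$. In regression problems an observation includes its covariate, $f_\theta$ is the conditional density of the response, and total variation is averaged over the covariate.

Fix $\underline\tau>0$. In place of a concentration rate, we use
$$
D_n=E\int\{L_n(\hat\theta_n)-L_n(\theta)\}\,\mathrm d\Pi_n^{(\underline\tau)}(\theta),\qquad
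G_n=\frac1n\,E\sup_{\tau\in[\underline\tau,\infty]}\int\xi_n\,\mathrm d\Pi_n^{(\tau)} .
$$
Here $D_n$ is the training log-likelihood given up by sampling from the posterior instead of maximising. The quantity $G_n$ is the optimism of the training fit per observation. Both are non-negative, and neither refers to a limiting parameter.

### 2.2 Normal location example

Let $P=\mathcal N(0,1)$ and $f_\theta=\mathcal N(\theta,1)$, with the uniform prior on $\theta\in\{-1,1\}$. The posterior odds are $\exp(2\tau\sqrt nZ)$, where $Z=n^{-1/2}\sum_iy_i$ is standard normal. The posterior thus favours each point with probability one half at every $n$, and concentrates on neither. Nevertheless,
$$
d_{\rm TV}(p_n^{(\tau)},f_{\hat\theta_n})=\frac{d_{\rm TV}(f_1,f_{-1})}{1+\exp(2\tau\sqrt n|Z|)},\tag{1}
$$
which vanishes in probability if and only if $\tau\sqrt n\to\infty$. The data pick a point at random, and all such temperatures pick the same one.

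## 3 The temperature is inconsequential without concentration

### 3.1 Technical results

We compare parameters through the distance $\delta(\theta,\theta')=P|\ell_\theta-\ell_{\theta'}|$. Converting this to total variation requires that models which differ also differ on the data.

**Assumption 1.** There is $K\ge1$ such that $d_{\rm TV}(f_\theta,f_{\theta'})\le K\delta(\theta,\theta')$ for all $\theta,\theta'$.

Different parameters may give the same density, and different densities may fit equally well. The assumption holds in each of the following cases (Appendix A.3):

* any model for a binary response, with $K=1$;
* any model with $f_\theta\le Kq$ for all $\theta$, where $q$ is the true density;
* Gaussian regression with fixed variance and an arbitrary mean function, if the true conditional mean absolute deviation of the response is bounded away from zero.

**Theorem 1.** *For every model, prior, $n\ge1$ and $\underline\tau>0$,*
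$$
E\sup_{\tau\in[\underline\tau,\infty]}\int\delta(\theta,\hat\theta_n)\,\mathrm d\Pi_n^{(\tau)}(\theta)\le 8\Big\{(D_nG_n)^{1/2}+G_n+\frac{D_n}{\sqrt n}\Big\}.\tag{2}
$$
*Under Assumption 1, $E\sup_{\tau\ge\underline\tau}d_{\rm TV}(p_n^{(\tau)},f_{\hat\theta_n})$ is at most $K$ times the right-hand side.*

Since the supremum is inside the expectation, the bound covers every data-driven temperature $\hat\tau\ge\underline\tau$. Markov's inequality gives a version in probability. To obtain rates, we control $G_n$ and $D_n$ by two standard complexities.

**Assumption 2.** For some $w\ge1$ and $\kappa>0$, which may depend on $n$ and $\underline\tau$,
$$
\text{(a)}\ \ E\sup_\theta\xi_n(\theta)\le w\sqrt n,\qquad\quad
\text{(b)}\ \ E\log\frac{f_{\hat\theta_n}(y_{1:n})^{\underline\tau}}{\int f_\theta(y_{1:n})^{\underline\tau}\,\mathrm d\Pi(\theta)}\le\kappa .
$$

Part (a) holds with bounded $w$ for Donsker classes with a square-integrable envelope. Part (b) is a prior mass condition.

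**Corollary 1.** *Under Assumptions 1 and 2,*
$$
E\sup_{\tau\ge\underline\tau}d_{\rm TV}(p_n^{(\tau)},f_{\hat\theta_n})\le16K\min(1,r_n),\qquad r_n=\Big(\frac{\kappa w}{\underline\tau\sqrt n}\Big)^{1/2}+\frac w{\sqrt n}.
$$

**Corollary 2.** *Let $\Theta$ be a compact subset of the unit ball of $\mathbb R^d$. Suppose that $|\ell_\theta(y)-\ell_{\theta'}(y)|\le m(y)\|\theta-\theta'\|$, where $Pm^2\le M^2$ and $M\ge1$. Suppose also that, for some $a>0$ and $A\ge1$, every ball of radius $\epsilon\le1$ centred in $\Theta$ has prior mass at least $(\epsilon/A)^a$. Then Assumption 2 holds with*
$$
w=CM\sqrt d,\qquad \kappa=a\log\{eA(1+Mn\underline\tau/a)\},
$$
*where $C$ is an absolute constant. For a fixed such model and prior satisfying Assumption 1,*
$$
E\sup_{\tau\ge\underline\tau}d_{\rm TV}(p_n^{(\tau)},f_{\hat\theta_n})=O\Big[\Big\{\frac{\log(e+n\underline\tau)}{\underline\tau\sqrt n}\Big\}^{1/2}+\frac1{\sqrt n}\Big].
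$$

Corollary 1 cannot be improved by more than a constant factor.

**Theorem 2.** *There are absolute constants $c,C>0$ with the following property. Let $n\ge2$, $0<\underline\tau<\infty$, $w\ge5$ and $\kappa\ge C\{w^2+\log(1+\underline\tau\sqrt n)\}$. Then there are a distribution $P$, a finite model and a prior which satisfy Assumption 1 with $K=C$, satisfy Assumption 2, and have*
$$
E\,d_{\rm TV}(p_n^{(\underline\tau)},f_{\hat\theta_n})\ge c\min(1,r_n).
$$

### 3.2 Interpretation

Over the class defined by Assumptions 1 and 2, with parameters as in Theorem 2, the worst-case distance is exactly of order $\min(1,r_n)$. At a fixed temperature, the typical $d$-dimensional values are $w^2\asymp d$ and $\kappa\asymp d\log n$. The worst-case distance then vanishes if and only if $d^{3/2}\log n=o(\sqrt n)$. For fixed models, Corollary 2 gives convergence when $\underline\tau\sqrt n/\log n\to\infty$, and (1) shows that $\underline\tau\sqrt n\to\infty$ is necessary in general.

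Theorem 1 also adapts to easier problems. Take a fixed model as in Corollary 2 with bounded $m$. If it is well specified, whether or not it is identifiable, then at fixed $\underline\tau$ the right-hand side of (2) is $O(n^{-1/2}\log n)$. The same holds under a margin condition; see Lemma 3.

Theorem 1 does not formally contain the lemma of McLatchie et al. (2024), which permits dependent data once concentration is granted. Without concentration, some restriction on dependence is unavoidable. In Section 2.2, take $y_i=z_i-z_{i-1}$ with independent $z_i\sim\mathcal N(0,1/2)$. The marginal law is unchanged, $D_n=O(1)$ and $G_n=O(1/n)$. Yet $\sum_iy_i\sim\mathcal N(0,1)$, so the law of the total variation distance does not depend on $n$.

### 3.3 Applicability to neural networks and generalised Bayes

Consider a network with a fixed architecture, Lipschitz activations and bounded inputs. Let the weights lie in a box on which the prior density is bounded below. After rescaling, Corollary 2 applies with $a=d$ to classification, and to Gaussian regression with a square-integrable response. Assumption 1 is automatic for two classes. For more classes, it holds if the true label probabilities are bounded below. Hence all temperatures in $[\underline\tau,\infty]$ eventually give the same predictions, whatever the symmetries, singularities or misspecification of the network.

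The proof of (2) never uses that $\exp(\ell_\theta)$ is a density. It therefore applies to Gibbs posteriors built from any additive loss $-\ell_\theta$ (Bissiri et al., 2016), with $\hat\theta_n$ an empirical risk minimiser.

## 4 The log score and the Kullback–Leibler divergence

Cross-validation estimates the expected log score $P\log p$, differences in which are differences in Kullback–Leibler divergence from $P$. On this scale, tempering has a smaller effect still.

**Theorem 3.** *Suppose that $|\ell_\theta-\ell_{\theta'}|\le B$ for all $\theta,\theta'$. There is $C_B$, depending only on $B$, such that for every $\tau\in[\underline\tau,\infty)$,*
$$
E\,\big|P\log p_n^{(\tau)}-P\log f_{\hat\theta_n}\big|\le C_B\Big\{\frac{G_n}{\min(\tau,1)}+\frac{D_n}n\Big\}.
$$

Assumption 1 is not needed here. For a fixed model as in Corollary 2 with bounded $m$, and $\tau=\underline\tau\le1$, the bound is $O\{1/(\tau\sqrt n)\}$, with no logarithmic factor. The proof uses a finite-sample identity in the spirit of the equations of state of Watanabe (2007).

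## 5 Additional examples

The models in Theorem 2 change with $n$ and place mass outside the support of $P$. Neither feature is responsible for the exponent $1/4$.

**Proposition 1.** *Let $P$ be uniform on the circle, and let $f_\theta(y)\propto\exp\{\cos(y-\theta)\}$ with $\theta$ on the circle. Assumption 1 holds with $K=e$, and there are absolute constants $c,C>0$ such that:*

1. *for one fixed prior satisfying the conditions of Corollary 2, $E\,d_{\rm TV}(p_n^{(\tau)},f_{\hat\theta_n})\ge c(\tau\sqrt n)^{-1/2}$ whenever $\tau\sqrt n\ge C$;*
2. *for the uniform prior, $E\{P\log p_n^{(\tau)}-P\log f_{\hat\theta_n}\}\ge c/(1+\tau\sqrt n)$ for all $n$ and $\tau$.*

The second part shows that Theorem 3 has the right order for $n^{-1/2}\le\tau\le1$.

One might hope to drop the prior mass condition when comparing two finite temperatures, and so to cover Gaussian priors on unbounded parameters. This is false in general.

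**Proposition 2.** *There is a fixed smooth model indexed by $\theta\in\mathbb R$ which satisfies Assumption 1 with $K=2$ and Assumption 2(a) with $w=1$, and for which a standard normal prior gives*
$$
\lim_{n\to\infty}E\,d_{\rm TV}(p_n^{(\tau_1)},p_n^{(\tau_2)})>0\qquad\text{for all }0<\tau_1<\tau_2<\infty .
$$

## 6 Discussion

The insensitivity of predictions to the temperature does not rely on the posterior having a limit. When several densities fit equally well, sampling noise separates their likelihoods by more than tempering can undo. The price of this generality is a slower rate, and a threshold near $\tau=n^{-1/2}$ in place of the threshold $\tau=1/n$ for concentration in regular models.

Our lower bounds are worst-case statements, and the prior in Proposition 1(1) is singular. We do not know whether analytic models with smooth positive priors always attain the rate $n^{-1/2}$, up to logarithms, in total variation. Theorem 3 is proved only for each fixed temperature. Finally, Theorem 2 and Proposition 2 show that any extension to heavily overparametrised networks, or to unbounded weights, must use structure beyond that considered here.

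## Appendix A. Technical results

### A.1 Notation

Write $\langle\cdot\rangle$ for integration over $\theta$ against $\Pi_n^{(\tau)}$, and define
$$
\mathcal E(\theta)=\sup_{\theta'}P\ell_{\theta'}-P\ell_\theta,\qquad
\rho(\theta,\theta')=P\big|\ell_\theta-\ell_{\theta'}-P(\ell_\theta-\ell_{\theta'})\big| .
$$
Since $\mathcal E\ge0$,
$$
\delta(\theta,\theta')\le\rho(\theta,\theta')+\mathcal E(\theta)+\mathcal E(\theta').\tag{3}
$$
The derivative of $\langle L_n\rangle$ in $\tau$ is the posterior variance of $L_n$. Hence $\langle L_n\rangle$ is non-decreasing in $\tau\in(0,\infty]$.

A randomised estimator $\tilde\theta$ is a draw from a distribution that depends measurably on the data. For such an estimator, put
$$
D(\tilde\theta)=E\{L_n(\hat\theta_n)-L_n(\tilde\theta)\},\qquad G(\tilde\theta)=n^{-1}E\,\xi_n(\tilde\theta).
$$
Constants $c$ and $C$ are positive and may change between occurrences.

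### A.2 Main results

**Lemma 1.** *For every randomised estimator $\tilde\theta$ and every integer $1\le k\le n$,*
$$
(k/8)^{1/2}\,E\rho(\tilde\theta,\hat\theta_n)\le D(\tilde\theta)+k\{G(\tilde\theta)+G(\hat\theta_n)\}.
$$

*Proof.* Independently of $(y_{1:n},\tilde\theta)$ and of each other, draw a uniform $k$-element subset $I$ of $\{1,\dots,n\}$ and a fresh sample $y'_{1:n}$ from $P$. Set
$$
L_n'(\theta)=L_n(\theta)+\sum_{i\in I}\{\ell_\theta(y_i')-\ell_\theta(y_i)\}.
$$
This is the log-likelihood of $n$ independent draws from $P$, so $E\max_\theta L_n'(\theta)=EL_n(\hat\theta_n)$. Given $(y_{1:n},\tilde\theta)$, the mean of $L_n'(\theta)$ is $L_n(\theta)-(k/n)\xi_n(\theta)$ for every $\theta$. Using $|s-t|=2\max(s,t)-s-t$, we obtain
$$
\begin{aligned}
E|L_n'(\tilde\theta)-L_n'(\hat\theta_n)|&\le2EL_n(\hat\theta_n)-EL_n'(\tilde\theta)-EL_n'(\hat\theta_n)\\
&=D(\tilde\theta)+k\{G(\tilde\theta)+G(\hat\theta_n)\}.
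\end{aligned}\tag{4}
$$

For a lower bound, condition on $(y_{1:n},\tilde\theta,I)$ and put $\Delta=\ell_{\tilde\theta}-\ell_{\hat\theta_n}$. Then $L_n'(\tilde\theta)-L_n'(\hat\theta_n)=b+\sum_{i\in I}\Delta(y_i')$ for a constant $b$. Let $V_i=\Delta(y_i')-\Delta(y_i'')$, where $y''_{1:n}$ is a further independent sample. The $V_i$ are independent and symmetric.

Khinchin's inequality states that $E|\sum_i\varepsilon_iv_i|\ge(\sum_iv_i^2/2)^{1/2}$ for independent fair signs $\varepsilon_i$ and real $v_i$ (Szarek, 1976). The triangle, Khinchin and Cauchy–Schwarz inequalities give, in turn and conditionally,
$$
E\Big|b+\sum_{i\in I}\Delta(y_i')\Big|\ge\frac12E\Big|\sum_{i\in I}V_i\Big|\ge\frac1{\sqrt8}E\Big(\sum_{i\in I}V_i^2\Big)^{1/2}\ge\Big(\frac k8\Big)^{1/2}E|V_1| .
$$
By Jensen's inequality, $E|V_1|\ge P|\Delta-P\Delta|=\rho(\tilde\theta,\hat\theta_n)$. Taking expectations and comparing with (4) proves the claim. ∎

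**Lemma 2.** *For every randomised estimator, $E\mathcal E(\tilde\theta)\le G(\tilde\theta)+D(\tilde\theta)/n$. In particular, $G_n\ge G(\hat\theta_n)\ge0$.*

*Proof.* By definition, $nE(P\ell_{\tilde\theta})=EL_n(\hat\theta_n)-D(\tilde\theta)-nG(\tilde\theta)$. Moreover, $EL_n(\hat\theta_n)\ge\sup_\theta EL_n(\theta)=n\sup_\theta P\ell_\theta$. This proves the first claim, and the second is the case $\tilde\theta=\hat\theta_n$. ∎

*Proof of Theorem 1.* Let $\hat\tau$ be a measurable function of the data with values in $[\underline\tau,\infty]$, and draw $\tilde\theta$ from $\Pi_n^{(\hat\tau)}$. Monotonicity of $\langle L_n\rangle$ gives $D(\tilde\theta)\le D_n$. By definition, $G(\tilde\theta)\le G_n$ and $G(\hat\theta_n)\le G_n$. Lemma 1 therefore yields
$$
E\rho(\tilde\theta,\hat\theta_n)\le\sqrt8\,\big(D_n/\sqrt k+2G_n\sqrt k\big),\qquad1\le k\le n .
$$
If $D_n\ge2nG_n$, take $k=n$. The bracket is then at most $D_n/\sqrt n+(2D_nG_n)^{1/2}$. Otherwise take $k=\lfloor D_n/(2G_n)\rfloor+1\le n$. The bracket is then at most $2(2D_nG_n)^{1/2}+2G_n$.

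By Lemma 2, $E\{\mathcal E(\tilde\theta)+\mathcal E(\hat\theta_n)\}\le2G_n+D_n/n$. Substituting into (3),
$$
E\delta(\tilde\theta,\hat\theta_n)\le8(D_nG_n)^{1/2}+(4\sqrt2+2)G_n+(\sqrt8+1)D_n/\sqrt n ,
$$
which is at most the right-hand side of (2).

Now let $\hat\tau$ maximise $\langle\delta(\cdot,\hat\theta_n)\rangle$ over a finite subset of $[\underline\tau,\infty)$, and let that subset increase to a dense set. The function being maximised is continuous on $[\underline\tau,\infty)$ and zero at $\infty$, so monotone convergence gives (2). Finally, convexity and Assumption 1 give $d_{\rm TV}(p_n^{(\tau)},f_{\hat\theta_n})\le K\langle\delta(\cdot,\hat\theta_n)\rangle$. ∎

*Proof of Corollary 1.* Assumption 2(a) gives $G_n\le w/\sqrt n$. The Kullback–Leibler divergence of the posterior from the prior is $\tau\langle L_n\rangle-\log\int e^{\tau L_n}\mathrm d\Pi\ge0$. With Assumption 2(b), this gives $D_n\le\kappa/\underline\tau$.

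If $r_n>1$ the claim is trivial. If $r_n\le1$, then $D_n/\sqrt n\le\kappa w/(\underline\tau\sqrt n)\le r_n$, so the right-hand side of (2) is at most $16r_n$. ∎

*Proof of Corollary 2.* Fix $\theta_0\in\Theta$. The class $\{\ell_\theta-\ell_{\theta_0}\}$ has envelope $2m$. For $\epsilon\le1$, it is covered by $(3/\epsilon)^d$ brackets of $L^2(P)$-size $2\epsilon M$. The expected supremum of an empirical process is at most an absolute constant times its bracketing entropy integral (van der Vaart, 1998, Example 19.7 and Corollary 19.35). Here that integral is at most $CM\sqrt d$. Since $E\xi_n(\theta_0)=0$, part (a) follows.

For part (b), restrict the integral to the ball of radius $\epsilon=(1+Mn\underline\tau/a)^{-1}$ about $\hat\theta_n$. The logarithm is at most $\underline\tau\epsilon\sum_im(y_i)+a\log(A/\epsilon)$, whose mean is at most $a+a\log(A/\epsilon)=\kappa$. The stated rate now follows from Corollary 1. ∎

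*Proof of Theorem 2.* Write $\tau=\underline\tau$. We give one construction for each term of $r_n$. Whichever corresponds to the larger term proves the theorem.

**First term: the model.** Let $J\ge2$ be the largest integer with $18\log(2J)\le w^2$, so that $w^2/54\le\log J\le w^2/18$. Let $X$ and $X'$ be independent maxima of $J$ standard normal variables each. After centring, $(2\log J)^{1/2}X$ converges in law to a Gumbel variable as $J\to\infty$. Hence there is an absolute constant $C_0$ such that, for all $J\ge2$, the event
$$
\mathcal A=\{|X-X'|\le C_0(\log J)^{-1/2}\}
$$
has probability at least $1/2$. Put $\gamma=C_0(n\log J)^{-1/2}$, and let $N$ be the smallest positive odd integer with $N^2\ge4\tau n\gamma/\kappa$.

The parameter is $\theta=(i,j,l)\in\{1,\dots,J\}^2\times\{0,\dots,N\}$, and we call it odd or even according to $l$. With $u=l/N$ and $e_1,\dots,e_{2J}$ the standard basis of $\mathbb R^{2J}$, set
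$$
x_\theta=(2-u)e_i+(1+u)e_{J+j},\qquad \alpha_\theta=\exp\{\|x_\theta\|^2/2-\gamma(u-1/2)^2-4\}.
$$
As $\|x_\theta\|^2=9/2+2(u-1/2)^2\le5$, we have $\alpha_\theta<1/2$.

The sample space is $\mathbb R^{2J}$ together with two extra points $\partial_0$ and $\partial_1$. The distribution $f_\theta$ spreads mass $\alpha_\theta$ as $\mathcal N(x_\theta,I)$. It puts mass $1/(2N)$ on $\partial_1$ if $\theta$ is odd and none if $\theta$ is even, and puts the remainder on $\partial_0$. Let $P=\mathcal N(0,I)$. Up to a term free of $\theta$,
$$
\ell_\theta(y)=x_\theta^\top y-\gamma(u-1/2)^2,\qquad y\in\mathbb R^{2J}.
$$
The prior weights are proportional to $1$ at even parameters and to $e^{-\kappa/2}$ at odd ones.

**First term: the assumptions.** Distinct parameters satisfy $\max(|u-u'|,1/N)\le\|x_\theta-x_{\theta'}\|$. Also, $\alpha_\theta$ is a $(1+\gamma)$-Lipschitz function of $u$, and $\gamma$ is bounded by an absolute constant. Hence
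$$
d_{\rm TV}(f_\theta,f_{\theta'})\le|\alpha_\theta-\alpha_{\theta'}|+\frac1{2N}+\|x_\theta-x_{\theta'}\|\le C\|x_\theta-x_{\theta'}\| .
$$
Since $\delta(\theta,\theta')\ge(2/\pi)^{1/2}\|x_\theta-x_{\theta'}\|$, Assumption 1 holds.

Let $g=n^{-1/2}\sum_ty_t\sim\mathcal N(0,I)$. The entries of $x_\theta$ are non-negative and sum to $3$, so
$$
E\sup_\theta\xi_n(\theta)\le3\sqrt n\,E\max_ig_i\le3\{2n\log(2J)\}^{1/2}\le w\sqrt n .
$$
If the constant in the hypothesis on $\kappa$ is large enough, then $|\Theta|=J^2(N+1)\le e^{\kappa/4}$. Every parameter then has prior mass at least $e^{-\kappa}$, which gives Assumption 2(b).

**First term: the lower bound.** Take $X$ and $X'$ to be the maxima of the two halves of $g$. Up to a term free of $u$,
$$
\max_{i,j}L_n(i,j,l)=-n\gamma(u-u^*)^2,\qquad u^*=\frac12+\frac{X'-X}{2\gamma\sqrt n}.
$$
Exchanging $X$ and $X'$ preserves $\mathcal A$ and replaces the maximising $l$ by $N-l$, which has the opposite parity. So with probability at least $1/4$, the event $\mathcal A$ occurs and $\hat\theta_n$ is odd.

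On this event $u^*\in[0,1]$, so some even $l$ has $|u-u^*|\le1/N$. Some even parameter thus has log-likelihood within $n\gamma/N^2\le\kappa/(4\tau)$ of the maximum. The posterior odds of odd against even are therefore at most $|\Theta|e^{-\kappa/2}e^{\kappa/4}\le1$. It follows that $p_n^{(\tau)}(\partial_1)\le1/(4N)$, whereas $f_{\hat\theta_n}(\partial_1)=1/(2N)$. Since $N\le2+(4\tau n\gamma/\kappa)^{1/2}$ and $n\gamma\le C\sqrt n/w$,
$$
E\,d_{\rm TV}(p_n^{(\tau)},f_{\hat\theta_n})\ge\frac1{16N}\ge c\min\Big\{1,\Big(\frac{\kappa w}{\tau\sqrt n}\Big)^{1/2}\Big\}.
$$

**Second term.** Put $\epsilon=\min(1/2,w/\sqrt n)$ and $b=n\epsilon\ge1$. On the sample space $\{0,1,2\}$, let $P(1)=P(2)=1/(2n)$. Take the uniform prior on the two distributions with
$$
f_1(1)=f_2(2)=\epsilon,\qquad f_1(2)=f_2(1)=\epsilon e^{-b}.
$$
Then $d_{\rm TV}(f_1,f_2)=\epsilon(1-e^{-b})\le\epsilon=\delta(1,2)$. Also, $E\max_\theta\xi_n(\theta)=E|\xi_n(1)-\xi_n(2)|/2\le b/2\le w\sqrt n$, and $\kappa\ge\log2$. So both assumptions hold.

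With probability $(1-1/n)^n\ge1/4$, every observation is $0$. The posterior is then uniform, and its predictive is at distance $\epsilon(1-e^{-b})/2\ge\epsilon/4$ from both $f_1$ and $f_2$. The expected distance is therefore at least $\epsilon/16$. ∎

*Proof of Theorem 3.* If $\langle V\rangle=0$ and $|V|\le2B$, Taylor's theorem gives
$$
c_B\langle V^2\rangle\le\log\langle e^V\rangle\le C_B\langle V^2\rangle .\tag{5}
$$
Put $v_\theta(y)=\ell_\theta(y)-\langle\ell(y)\rangle$, so that $|v_\theta|\le B$. Let $i$ be a uniform index, let $y'$ be a fresh observation, and set $X_\theta=v_\theta(y')-v_\theta(y_i)$. Replacing $y_i$ by $y'$ does not change the mean of $\log\int e^{\tau L_n}\mathrm d\Pi$. Therefore
$$
0=E\log\big\langle e^{\tau\{\ell(y')-\ell(y_i)\}}\big\rangle=E\log\langle e^{\tau X}\rangle-\frac\tau nE\langle\xi_n\rangle .
$$
Let $s=\min(\tau,1)$. The map $t\mapsto t^{-1}\log\langle e^{tX}\rangle$ is non-decreasing, so (5) gives
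$$
c_Bs\,E\langle X^2\rangle\le s^{-1}E\log\langle e^{sX}\rangle\le\tau^{-1}E\log\langle e^{\tau X}\rangle\le G_n .
$$
The mean of $X_\theta^2$ over $y'$ is at least $\operatorname{var}_P(v_\theta)$. Moreover, $Pv_\theta=\langle\mathcal E\rangle-\mathcal E(\theta)$, so $\langle(Pv)^2\rangle\le2B\langle\mathcal E\rangle$. Lemma 2 gives $E\langle\mathcal E\rangle\le G_n+D_n/n$, and hence
$$
E\langle Pv^2\rangle\le C_B(G_n/s+D_n/n).
$$
Finally,
$$
P\log p_n^{(\tau)}-P\log f_{\hat\theta_n}=P\log\langle e^v\rangle-\langle\mathcal E\rangle+\mathcal E(\hat\theta_n).\tag{6}
$$
Apply (5) to the first term and Lemma 2 to the other two. ∎

### A.3 Additional results

*Sufficient conditions for Assumption 1.* For a binary response, the total variation distance at a given covariate equals $|f_\theta(y)-f_{\theta'}(y)|$ for either label $y$. This is at most $|\ell_\theta(y)-\ell_{\theta'}(y)|$.

If $f_\theta\le Kq$ for all $\theta$, then $1-e^{-t}\le t$ gives
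$$
d_{\rm TV}(f_\theta,f_{\theta'})=\int(f_\theta-f_{\theta'})_+\le\int f_\theta(\ell_\theta-\ell_{\theta'})_+\le K\delta(\theta,\theta').
$$

For Gaussian regression with variance $\sigma^2$, let $\mu$ and $\mu'$ be the two means at a covariate $x$. The total variation distance there is at most $|\mu-\mu'|/\sigma$, while
$$
|\ell_\theta-\ell_{\theta'}|=|\mu-\mu'|\,|y-(\mu+\mu')/2|/\sigma^2 .
$$
If $\inf_tE(|y-t|\mid x)\ge s>0$ for all $x$, we may therefore take $K=\max(1,\sigma/s)$.

**Lemma 3.** *Fix a model and prior as in Corollary 2, with $m$ bounded. Suppose that $P(\ell_\theta-\ell_{\theta^\star})^2\le C\mathcal E(\theta)$ for all $\theta$ and some maximiser $\theta^\star$ of $P\ell_\theta$. This holds in particular if $f_{\theta^\star}$ is the true density. Then, at fixed $\underline\tau$, $D_n=O(\log n)$ and $G_n=O(n^{-1}\log n)$.*

*Proof.* In the well-specified case, $\Delta=\ell_\theta-\ell_{\theta^\star}$ is bounded and $1\ge Pe^\Delta\ge1-\mathcal E(\theta)+cP\Delta^2$, which is the stated condition.

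The bound on $D_n$ follows from $D_n\le\kappa/\underline\tau$. Put $\eta(\theta)=\xi_n(\theta)-\xi_n(\theta^\star)=n\mathcal E(\theta)+L_n(\theta)-L_n(\theta^\star)$. Since $L_n(\theta^\star)\le L_n(\hat\theta_n)$,
$$
\eta(\theta)\le\{2\eta(\theta)-n\mathcal E(\theta)\}+\{L_n(\hat\theta_n)-L_n(\theta)\}.
$$
Hence $nG_n\le E\sup_\theta(2\eta-n\mathcal E)+D_n$. For a small fixed $t>0$, boundedness and the variance condition give
$$
E\exp\{t(2\eta-n\mathcal E)\}\le\exp\{n\mathcal E(4Ct^2-t)\}\le1
$$
at each $\theta$. The expected maximum over a $(1/n)$-net of at most $(3n)^d$ points is thus at most $t^{-1}d\log(3n)$. Passing from the net to $\Theta$ costs $O(1)$, by the Lipschitz condition. ∎

## Appendix B. Details of the examples

### B.1 Circular location example

*Proof of Proposition 1.* Since $f_\theta\le eq$, Assumption 1 holds. Write $\sum_te^{\mathrm iy_t}=Re^{\mathrm i\phi}$. By rotational invariance, $\phi$ is uniform and independent of $R$. Up to a constant, $L_n(\theta)=R\cos(\theta-\phi)$, so $\hat\theta_n=\phi$. Put $\lambda=\tau R$ and $\beta=I_1/I_0$, the ratio of modified Bessel functions.

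**Part 1.** Split the circle into three equal arcs with masses $1/4$, $1/2$, $1/4$, and divide each arc recursively in the same proportions. Let $\Pi$ be the resulting measure. An arc of level $j$ has length $2\pi3^{-j}$ and mass at least $4^{-j}$, so the prior condition of Corollary 2 holds with $a=2$. Adjacent arcs of the same level are either siblings or end children of adjacent arcs. By induction, their masses differ by a factor of at most $2$.

Define $\Psi(\phi)=\int e^{\lambda\{\cos(\theta-\phi)-1\}}\mathrm d\Pi(\theta)$. We have $\int\sin(y-\phi)f_\theta(y)\,\mathrm dy=\beta(1)\sin(\theta-\phi)$. Testing against $\sin(y-\phi)$ therefore gives
$$
d_{\rm TV}(p_n^{(\tau)},f_{\hat\theta_n})\ge\frac{\beta(1)}2|\langle\sin(\theta-\phi)\rangle|=\frac{\beta(1)}{2\lambda}|(\log\Psi)'(\phi)| .\tag{7}
$$

For $\lambda\ge1$, choose $j$ with $9^j\le\lambda<9^{j+1}$, and let $Q(\phi)$ be the level-$j$ arc containing $\phi$. On $Q(\phi)$ the integrand of $\Psi$ is at least $e^{-18\pi^2}$. On an arc $l\ge1$ steps away it is at most $e^{-8(l-1)^2}$, and that arc has mass at most $2^l\,\Pi\{Q(\phi)\}$. Summing over $l$ gives absolute constants $c_1,c_2>0$ with
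$$
c_1\le\Psi(\phi)/\Pi\{Q(\phi)\}\le c_2 .
$$

Fix an integer $h$ with $2^hc_1/c_2\ge e$, and suppose that $\lambda\ge9^h$. Each arc of level $j-h$ contains two arcs of level $j$ whose masses have ratio $2^h$. So $\log\Psi$ varies by at least $1$ on each arc of level $j-h$, and
$$
\int_0^{2\pi}|(\log\Psi)'(\phi)|\,\mathrm d\phi\ge3^{j-h}\ge3^{-h-1}\sqrt\lambda .
$$
By (7), the expected distance given $R$ is at least $c\lambda^{-1/2}$.

Finally, $ER^2=n$ and $ER^4=2n^2-n$. The Paley–Zygmund and Markov inequalities give $n/2\le R^2\le16n$ with probability at least $1/8-1/16$. This proves the claim with $C=\sqrt2\,9^h$.

**Part 2.** Here $\mathcal E\equiv0$. By (5) and (6), the difference in log scores is at least $c\langle Pv^2\rangle$. Under the uniform prior,
$$
\langle Pv^2\rangle=\tfrac12\{1-|\langle e^{\mathrm i\theta}\rangle|^2\}=\tfrac12\{1-\beta(\lambda)^2\}\ge c/(1+\lambda),
$$
because $\beta$ is continuous, $0\le\beta<1$, and $1-\beta(\lambda)\sim1/(2\lambda)$ as $\lambda\to\infty$. Jensen's inequality and $ER\le\sqrt n$ complete the proof. ∎

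### B.2 Gaussian prior example

*Proof of Proposition 2.* On $\{-1,0,1\}$, let $P(\pm1)=1/2$ and $f_\theta(\pm1)=\exp\{\pm s(\theta)-b(\theta)\}/4$, with the remaining mass at $0$. Here $s:\mathbb R\to[-1,1]$ and $b:\mathbb R\to(0,\infty)$ are smooth, with
$$
(s,b)=(1,8\theta^{-2})\ \text{ for }\theta\ge1,\qquad(s,b)=(-1,2\theta^{-2})\ \text{ for }\theta\le-1 .
$$
The limits $f_{\pm\infty}$ exist and are distinct. They may be adjoined to the model with no prior mass, so that $\hat\theta_n$ exists.

We have $d_{\rm TV}(f_\theta,f_{\theta'})\le\sum_{y=\pm1}|f_\theta(y)-f_{\theta'}(y)|\le2\delta(\theta,\theta')$. With $S_n=\sum_iy_i$, we also have $E\sup_\theta\xi_n(\theta)=E|S_n|\le\sqrt n$.

Up to a constant, $L_n(\theta)=s(\theta)S_n-nb(\theta)$. Recall that, for $t>0$,
$$
\int_0^\infty\exp(-t\theta^{-2}-\theta^2/2)\,\mathrm d\theta=(\pi/2)^{1/2}\exp\{-(2t)^{1/2}\}.
$$
Up to a common constant and factors $1+o(1)$, the unnormalised posterior masses of $\{\theta\ge1\}$ and $\{\theta\le-1\}$ are therefore
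$$
\exp\{\tau S_n-4(\tau n)^{1/2}\}\qquad\text{and}\qquad\exp\{-\tau S_n-2(\tau n)^{1/2}\}.
$$
Any fixed bounded set has unnormalised mass at most $\exp(\tau|S_n|-cn)$ for some $c>0$, which is negligible in probability.

The log odds of the two tails are thus $2\tau\sqrt n\,(S_n/\sqrt n-\tau^{-1/2})+o(1)$. Since $S_n/\sqrt n$ is asymptotically standard normal, $p_n^{(\tau)}$ is within $o_P(1)$ of $f_{+\infty}$ when $S_n/\sqrt n>\tau^{-1/2}$, and of $f_{-\infty}$ otherwise. Writing $\Phi$ for the standard normal distribution function,
$$
E\,d_{\rm TV}(p_n^{(\tau_1)},p_n^{(\tau_2)})\to d_{\rm TV}(f_{+\infty},f_{-\infty})\,\{\Phi(\tau_1^{-1/2})-\Phi(\tau_2^{-1/2})\}>0 .\qquad∎
$$
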